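\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem*{The*}{Theorem}
\newtheorem*{Con*}{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\theoremstyle{remark}
\newtheorem*{Rem*}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\CSO}{CSO}
\newcommand{\E}{\mathcal{E}}

\title{Harada's conjecture for finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    Let $G$ be a finite group and $\ell$ a prime. Harada conjectured in 1981 that a set $J$ of irreducible characters of $G$ is a union of $\ell$-blocks as soon as $\sum_{\chi\in J}\chi(1)\chi$ vanishes on the $\ell$-singular elements. We prove this for all blocks of the unitary groups and of the symplectic and orthogonal groups with connected centre, in every rank, over every field $\mathbb{F}_q$ and for every odd $\ell\nmid q$, apart from the pair $(q,\ell)=(2,3)$ in the symplectic and orthogonal cases. The hypothesis is turned into a linear system on multipartitions, which is solved by reducing it modulo auxiliary primes attached to the odd hook lengths.
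\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finite group and $\ell$ a prime number. To a subset $J$ of $\Irr(G)$ we attach the character
\[F_J:=\sum_{\chi\in J}\chi(1)\chi .\]
Up to the factor $|G|$ and the inversion of $G$, this is the central idempotent of $\overline{\mathbb{Q}}_\ell G$ defined by $J$. This idempotent has integral coefficients exactly when $J$ is a union of $\ell$-blocks. In that case $F_J$ vanishes on the $\ell$-singular elements, a property known as weak block orthogonality (see \cite{osima}). Harada asked in \cite{harada} for the converse.

\begin{Con*}[Harada]
    If $F_J$ vanishes on the $\ell$-singular elements of $G$, then $J$ is a union of $\ell$-blocks.
\end{Con*}

In other words, a central idempotent supported on $\ell$-regular elements should automatically be $\ell$-integral. The hypothesis passes to the intersection of $J$ with a block $B$. So we say that the conjecture holds for $B$ if $\emptyset$ and $\Irr(B)$ are the only subsets of $\Irr(B)$ satisfying it.

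\bigskip

Harada proved the conjecture for blocks with cyclic defect groups. Kiyota and Okuyama \cite{KO} proved it when every irreducible Brauer character of the block lifts to characteristic zero, which settles $\ell$-solvable groups. Further cases of small rank or small defect have been checked since. As far as we know, the literature does not treat the classical groups of arbitrary rank in non-defining characteristic.

Neither method applies to them. Their Brauer characters need not lift, and their defect groups may be non-abelian of arbitrarily large rank. Moreover, the conjecture is a statement about the numerical values of the degrees: one has to exclude that some signed sums of degrees vanish by accident. For cyclic defect groups this follows from a congruence modulo $\ell$. For a block of large weight, that congruence is no longer a contradiction.

\bigskip

Our main result is the following. We write $\CSp_{2n}$ and $\CSO^{\pm}_{2n}$ for the connected groups of symplectic and orthogonal similitudes.

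\begin{The*}
    Let $q$ be a prime power and $\ell$ an odd prime not dividing $q$.
    \begin{enumerate}
        \item Harada's conjecture holds for every $\ell$-block of $\GU_n(q)$.
        \item If $(q,\ell)\neq(2,3)$, it holds for every $\ell$-block of $\SO_{2n+1}(q)$, $\CSp_{2n}(q)$ and $\CSO^{\pm}_{2n}(q)$.
    \end{enumerate}
\end{The*}

The proof also gives a result for the groups of isometries.

\begin{The*}
    Let $q$ and $\ell$ be as above, with $(q,\ell)\neq(2,3)$. Harada's conjecture holds for the unipotent $\ell$-blocks of $\Sp_{2n}(q)$ and $\SO^{\pm}_{2n}(q)$, in particular for their principal blocks. If $q$ is even, it holds for all their $\ell$-blocks.
\end{The*}

There is no condition on the rank or on the defect groups, and $\ell$ may divide the order of the Weyl group.

\bigskip

Let us describe the method. Let $d$ be the order of $q$ modulo $\ell$. Using Lusztig induction, we translate the hypothesis into linear relations satisfied by the characteristic function of $J$ on a set of multipartitions. There is one family of relations for each hook length $j$. The main observation is that, for odd $j$, these relations also describe the blocks for another prime, namely a Zsigmondy prime of order $jd$. We choose the prime attached to the \emph{largest} odd hook occurring in $J$. For this prime the relevant partitions have at most two boxes, whatever the weight of the original block. A congruence of the kind used by Harada, taken modulo the square of the prime, then gives a contradiction.

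This suffices when $\mathbb{F}_\ell^\times$ is not generated by $q$ and $-1$. In the remaining case there are too few $\ell$-elements to start the argument, and we also have to study the denominators of the relations.

\begin{Rem*}
    We do not prove Harada's conjecture for all finite groups. Among groups of Lie type in non-defining characteristic, we say nothing about the exceptional types, about $\ell=2$, about the non-unipotent blocks of groups with disconnected centre, or about the excluded pair $(2,3)$. That pair is excluded because $2^6-1$ has no Zsigmondy prime.
\end{Rem*}

\tableofcontents

\section{Notations}

Let $q$ be a power of a prime $p$, and let $\ell\neq p$ be an odd prime. If $b=\pm p^a$ is negative, $\GL_n(b)$ means $\GU_n(-b)$. The symbol $\SO$ always refers to a connected group. We denote a connected reductive group over $\mathbb{F}_q$ and its group of rational points by the same letter. Levi subgroups are rational, but need not lie in a rational parabolic subgroup. We write $R_L^G$, or simply $R$, for Lusztig induction.

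\bigskip

For a class function $f$ and a virtual character $\theta$ with $\theta(1)\neq0$, we put
\[[f,\theta]:=\langle f,\theta\rangle/\theta(1).\]
Thus, for $\chi$ irreducible, $[F_J,\pm\chi]$ is $1$ if $\chi\in J$ and $0$ otherwise.

\bigskip

For a prime $r$, we write $v_r$ for the $r$-adic valuation. Congruences modulo powers of $r$ are taken in $\mathbb{Z}_{(r)}$.

\section{Transition coefficients}

In this section, we write the branching rule for Lusztig induction in a form which is the same for all classical types, and we compute its coefficients modulo suitable primes.

\subsection{Configurations}

Let $\Omega$ be one of the following subgroups of $\mathbb{Q}^\times$:
\begin{itemize}
    \item $\Omega=\langle b\rangle$ with $b=\pm p^a$ and $a\geq1$ (\emph{type A}),
    \item $\Omega=\langle q,-1\rangle$ (\emph{type BCD}).
\end{itemize}
A \emph{configuration} is a subset $U$ of $\Omega$ containing all the elements of small enough absolute value, and none of large enough absolute value. The elements of $U$ are the \emph{beads} and the other elements of $\Omega$ are the \emph{gaps}. We say that $U$ is \emph{symmetric} if $U=-U$. This never happens in type A.

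Let $P\in\Omega$ with $|P|>1$. The cosets of $\langle P\rangle$ in $\Omega$ are called the \emph{runners}. We number the positions $u_0P^x$ on a runner by $x\in\mathbb{Z}$. Then $U$ defines on each runner a $\beta$-set, hence a partition. These partitions are the \emph{components} of $U$, and the sum of their sizes is the \emph{weight} of $U$. Sliding all the beads down gives the \emph{core}. In type BCD, multiplication by $-1$ defines an involution $i\mapsto-i$ of the runners, without fixed points.

An \emph{$h$-hook} is a pair $(x,x-h)$ formed by a bead and a gap on the same runner. The longest hook of a non-empty component joins its highest bead to its lowest gap, and is called \emph{principal}. \emph{Adding a $j$-hook} means replacing a bead $u$ by a gap $P^ju$. For $j=1$ we speak of adding a box.

\bigskip

Consider the rational function
\[R_{U,P}(z):=\prod_{v\in\Omega}(1-z/v)^{1_U(Pv)-1_U(v)} .\]
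Its poles are the beads $u$ such that $Pu$ is a gap. On each runner, poles and zeros alternate and there is one more pole than zeros.

\begin{Def}
    If $U'$ is obtained from $U$ by replacing $u$ by $P^ju$, we define the \emph{transition coefficient} $\omega(U'/U)$ to be the value of $(1-z/u)R_{U,P^j}(z)$ at $z=u$.
\end{Def}

These are multiplicative analogues of the transition probabilities of Kerov \cite{kerov}. They are non-zero, and they do not change when $U$ and $U'$ are multiplied by an element of $\Omega$. Evaluating the partial fraction expansion of $R_{U,P^j}$ at $0$ gives, for fixed $U$ and $j$,
\begin{equation}
    \label{eqsum}
    \sum_{U'}\omega(U'/U)=1 .
\end{equation}
Comparing zeros and poles, we also get $R_{U,P^2}(z)=R_{U,P}(z)R_{U,P}(Pz)$. In the same way, if $U'$ is obtained from $U$ by replacing $u$ by $Pu$, then
\begin{equation}
    \label{eqaddbox}
    R_{U',P}(z)=R_{U,P}(z)\,\frac{(1-z/u)^2}{(1-z/(Pu))(1-Pz/u)} .
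\end{equation}

\subsection{Adapted primes}

\begin{Def}
    An odd prime $r\neq p$ is \emph{adapted} to $P$ if the kernel of $\Omega\to\mathbb{F}_r^\times$ is $\langle P\rangle$.
\end{Def}

In that case the $N$ runners correspond to the $N$-th roots of unity in $\mathbb{F}_r$. In particular $N<r$.

\bigskip

Let $d$ be the order modulo $\ell$ of $b$ in type A, and of $q$ in type BCD. We put $Q:=b^d$ in type A. In type BCD, we put $Q:=q^d$ if $d$ is odd and $Q:=-q^{d/2}$ if $d$ is even. Then $\ell$ is adapted to $Q$.

\begin{Lem}
    \label{lemzsig}
    Let $k\geq1$ be odd. There exists a prime adapted to $Q^k$, unless $k=\ell=3$ and $\Omega$ is $\langle2\rangle$, $\langle-2\rangle$ or $\langle2,-1\rangle$.
\end{Lem}

\begin{proof}
    We may assume that $k\geq3$. Since $k$ is odd, any prime modulo which $b$, respectively $q$, has order $kd$ is adapted to $Q^k$. By Zsigmondy's theorem \cite{zsig}, for $|x|\geq2$ and $n\geq3$ there is a prime modulo which the integer $x$ has order $n$, unless $(x,n)$ is $(2,6)$ or $(-2,3)$. The exceptions correspond to $k=\ell=3$.
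\end{proof}

\begin{Lem}
    \label{lemcong}
    Let $r$ be adapted to $P$, let $N$ be the number of runners and put $\hbar:=P-1$. Let $U$ be a configuration and $i$ a runner on which the component of $U$ is empty. Write $U+i$ for $U$ with a box added on $i$, and put $a_i:=\omega(U+i/U)$.
    \begin{enumerate}
        \item We have $a_i\equiv1/N \pmod r$.
        \item If $j\neq i$ is another empty runner, then $\omega(U+i+j/U+i)\equiv a_j\pmod{r^2}$.
        \item Let $b_i^+$ and $b_i^-$ be the coefficients for passing from $U+i$ to the component $(2)$, respectively $(1,1)$, on $i$. Then
              \[b_i^{\pm}\equiv\frac{a_i}{2}\Big(1\mp\frac{N\hbar}{2}\Big)\pmod{r^2}.\]
        \item The coefficients for adding to $U$ the $2$-hooks $(2)$ and $(1,1)$ on $i$ are $\frac{1+P}{1-P}a_ib_i^+$ and $-\frac{1+P}{1-P}a_ib_i^-$.
    \end{enumerate}
\end{Lem}

\begin{proof}
    Let $u$ be the highest bead on $i$ and put $g(z):=(1-z/u)R_{U,P}(z)$, so that $a_i=g(u)$. The zeros and poles of $g$ lie on the other runners. Hence the Taylor expansion of $g$ at $u$ is $r$-integral, and $g(uz)$ reduces modulo $r$ to $\prod(1-\zeta z)^{-1}$, where $\zeta$ runs over the non-trivial $N$-th roots of unity. This gives (1). It also gives $ug'(u)/g(u)\equiv-(N-1)/2 \pmod r$, so that
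    \[g(P^{\pm1}u)\equiv a_i\Big(1\mp\frac{N-1}{2}\hbar\Big)\pmod{r^2}.\]

    With $t=z/u$, the last factor of \eqref{eqaddbox} is $(1-t)^2/\big((1-t)^2-\hbar^2t/P\big)$. This is congruent to $1$ modulo $r^2$ when $z$ is on another runner, which proves (2).

    By \eqref{eqaddbox} again, $b_i^+=g(Pu)/(1+P)$ and $b_i^-=Pg(u/P)/(1+P)$, and (3) follows.

    Finally, since $R_{U,P^2}(z)=R_{U,P}(z)R_{U,P}(Pz)$, the two coefficients in (4) are $g(u)g(Pu)/(1-P)$ and $g(u)g(u/P)/(1-P^{-1})$.
\end{proof}

\subsection{Unipotent characters}
\label{secunip}

From now on runners, hooks and cores refer to $Q$, unless otherwise stated. We denote by $N$ the number of runners.

The unipotent characters of $\GL_n(b)$ are labelled by partitions. We represent a partition by the configuration $\{b^x\}$, with $x$ in a $\beta$-set extended to all large negative integers. The unipotent characters of symplectic and special orthogonal groups are labelled by symbols $(X,Y)$ \cite{lusztig}. We extend $X$ and $Y$ in the same way and represent the symbol by $\{q^x,\ x\in X\}\cup\{-q^y,\ y\in Y\}$. Our $j$-hooks are then the usual hooks of the symbol if $Q^j>0$, and its cohooks if $Q^j<0$.

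The configurations $U$ and $-U$ give the same symbol. A symmetric configuration occurs only for $\SO_{2n}^+$, and labels two characters if $n>0$. For $\SO^\pm_{2n}$ we denote by $\sigma$ the conjugation by a rational isometry outside of $\SO_{2n}^\pm$. It exchanges these two characters and fixes the other unipotent ones. In the other types we put $\sigma=1$. We write $\chi_U$ for any character labelled by $U$, and $\tilde\chi_U$ for the sum of these characters, with the convention $\tilde\chi_U(1)=2$ for $\SO_0$.

\bigskip

We use the following classical facts. Let $H$ be the group on which $\chi_U$ is defined.

\begin{itemize}
    \item[(U1)] (Degree formula, \cite{lusztig}, \cite[Chap.~4]{GM}.) In type BCD, normalize $U$ so that it contains all $u$ with $|u|<1$, and let $V$ be the set of the other beads. Then
          \[\frac{\tilde\chi_U(1)}{|H|_{p'}}=C\,\frac{\prod_{\{u,v\}\subseteq V}|u-v|}{\prod_{\pm q^x\in V}\prod_{i=1}^x(q^{2i}-1)},\]
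          where $C$ depends only on $|V|$. In type A the same formula holds with $\prod_{b^x\in V}\prod_{i=1}^x|b^i-1|$ as denominator.

    \item[(U2)] (Hook formula, \cite{olsson}.) Up to powers of $2$ and $p$, the number $|H|_{p'}/\tilde\chi_U(1)$ is the product of the $|1-u/v|$, for $u$ a bead and $v$ a gap with $|u|>|v|$.

    \item[(U3)] (Asai's formula and its analogue in type A, \cite{FS82}, \cite{FS86}, \cite[\S4.6]{GM}.) Let $T_j:=\GL_1(Q^j)$, and let $H^+$ be a group of the same family as $H$ having $T_j\times H$ as a Levi subgroup. Then the $\sigma$-invariant part of $R(1\otimes\chi_U)$ is
          \[\tilde\chi_U(1)^{-1}\chi_U(1)\sum_{U'}\pm\tilde\chi_{U'},\]
          where $U'$ runs over the configurations obtained by adding a $j$-hook to $U$. The signs do not depend on $q$. In type BCD with $Q^j>0$, they are given, up to a common sign, by the parity of the number of entries of the same row that the moving entry passes.
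\end{itemize}

\begin{Lem}
    \label{leminduction}
    Let $f$ be a $\sigma$-invariant class function on $H^+$. Then
    \[[f,R(1\otimes\chi_U)]=\sum_{U'}\omega(U'/U)\,[f,\chi_{U'}],\]
    where $U'$ runs over the configurations obtained by adding a $j$-hook to $U$.
\end{Lem}

\begin{proof}
    Put $P:=Q^j$. Consider type BCD first, with $|P|=q^e$, and normalize $U$ so that all the beads which can move are in $V$. Then
    \[R_{U,P}(z)=\prod_{v\in V}\frac{1-Pz/v}{1-z/v}\ \prod_{i=1}^e(1-q^{2i}z^2)^{-1},\]
    so that, if $U'$ is obtained by moving $u$,
    \begin{equation}
        \label{eqomega}
        \omega(U'/U)=(1-P)\prod_{v\in V\setminus\{u\}}\frac{Pu-v}{u-v}\ \prod_{i=1}^e(1-q^{2i}u^2)^{-1}.
    \end{equation}
    In type A, with $P=b^e$, the last product is replaced by $\prod_{i=1}^e(1-b^iu)^{-1}$. In both cases (U1) gives
    \begin{equation}
        \label{eqdegree}
        |\omega(U'/U)|=\frac{\tilde\chi_{U'}(1)}{|H^+:T_j\times H|_{p'}\,\tilde\chi_U(1)} .
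    \end{equation}
    By (U3), the formula of the lemma is thus true with coefficients $\eta_{U'}\omega(U'/U)$, for some signs $\eta_{U'}$. Taking for $f$ the regular character, we get $\sum\eta_{U'}\omega(U'/U)=1$. It remains to see that all the $\eta_{U'}$ are $1$.

    In type BCD with $P>0$, the sign of \eqref{eqomega} is, up to a common sign, the one described in (U3). So $\eta_{U'}$ is constant, and it equals $1$ by \eqref{eqsum}.

    In the other cases, either we are in type A or $j$ is odd. The equality $\sum\eta_{U'}\omega(U'/U)=1$ holds identically in the variable $b$, respectively $q$. Let this variable tend to a root of unity of order $jd$. The elements of $\Omega$ which tend to $1$ are then exactly the powers of $P$. In $\omega(U'/U)$, the factors coming from the other $P$-runners tend to $1/(jN)$. Those coming from the $P$-runner of $u$ tend to a positive number, since zeros and poles alternate. Hence all the $\omega(U'/U)$ have a positive limit, and comparing with \eqref{eqsum} gives $\eta_{U'}=1$.
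\end{proof}

We end this section with two results on valuations. For a configuration $U$, let $n_k(U)$ be its number of $k$-hooks.

\begin{Lem}
    \label{lemval}
    \begin{enumerate}
        \item In type A, when $U'$ runs over the configurations obtained by adding a box to $U$, the numbers $v_p(\omega(U'/U))$ are pairwise distinct. The smallest one is $0$, and it is obtained by moving the highest bead.
        \item Let $r$ be adapted to $Q^k$. Suppose that $U'$ is obtained by adding an $s$-hook to $U$, with $s<k$, and that all the hooks of $U$ and $U'$ have length less than $2k$. Then
              \[v_r(\omega(U'/U))=v_r(Q^k-1)\,\big(n_k(U)-n_k(U')\big).\]
    \end{enumerate}
\end{Lem}

\begin{proof}
    (1) The $p$-part of the degree of the unipotent character labelled by a partition $\lambda$ is $|b|^{\sum(i-1)\lambda_i}$, which is strictly decreasing for the dominance order. Moving a higher bead gives a strictly more dominant partition, so the valuations are distinct by \eqref{eqdegree} and the highest bead gives the smallest one. For that bead $u$, every other zero or pole $v$ has $|v|<|u|$, so that $1-u/v$ is prime to $p$.

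    (2) This follows from \eqref{eqdegree} and (U2). Indeed $r\nmid Q^s-1$, and $r$ divides $1-u/v$ only if $u/v$ is a power of $Q^k$.
\end{proof}

\section{Reduction to a linear system}

The purpose of this section is to deduce the theorems of the introduction from a combinatorial statement, which is proved in Sections \ref{sechom} and \ref{secgen}.

\subsection{The system}

Fix a core $\kappa$ and an integer $w\geq1$. A \emph{state} is a pair $(\gamma,U)$, where $\gamma$ is a partition and $U$ is a configuration with core $\kappa$. Its weight is $|\gamma|$ plus the weight of $U$. Its components are those of $U$ together with $\gamma$, which we regard as lying on an additional runner numbered $0$. We view $\gamma$ as a configuration in the group $\langle Q\rangle$, which is of type A and has a single runner. This defines the coefficients $\omega(\gamma/\beta)$.

\begin{Def}
    \label{defsolution}
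    A \emph{solution} is a function $c$ from the states of weight $w$ to $\{0,\frac12,1\}$ with the following properties.
    \begin{itemize}
        \item[(S1)] If $c(\gamma,U)=\frac12$, then $\gamma=\emptyset$ and $U$ is symmetric. If $\kappa$ is symmetric, then $c(\gamma,U)=c(\gamma,-U)$.
        \item[(S2)] If $\ell>N+1$, then $c(\gamma,\kappa)$ does not depend on the partition $\gamma$ of $w$.
        \item[(S3)] For $j\geq1$ and every state $(\beta,U)$ of weight $w-j$, we have
              \begin{equation}
                  \label{eqR}
                  \sum_{U'}\omega(U'/U)\,c(\beta,U')=\sum_{\gamma}\omega(\gamma/\beta)\,c(\gamma,U),
                  \tag{$R_j$}
              \end{equation}
              where $U'$ and $\gamma$ are obtained by adding a $j$-hook to $U$ and $\beta$.
    \end{itemize}
    The \emph{support} of $c$ is the set of states where it is non-zero.
\end{Def}

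\begin{The}
    \label{thesystem}
    Assume that $\ell\neq3$ or $2\notin\Omega$. Then the only solutions are the constant functions $0$ and $1$.
\end{The}

\subsection{The solution attached to a set of unipotent characters}

Let $H$ be $\GL_n(b)$, or a symplectic or special orthogonal group over $\mathbb{F}_q$. Let $\E$ be the set of its unipotent characters with core $\kappa$ and weight $w\geq1$.

\begin{Pro}
    \label{profactor}
    Assume that $\ell\neq3$ or $2\notin\Omega$. Let $J\subseteq\E$. Suppose that
    \begin{equation}
        \label{eqanchor}
        [F_J,R_M^H\mu]\in\{0,1\}
    \end{equation}
    for every centralizer $M$ of an $\ell$-element of $H$ and every unipotent character $\mu$ of $M$. Then $J=\emptyset$ or $J=\E$.
\end{Pro}

\begin{proof}
    Put $F:=F_J$ and $\bar F:=(F+F^\sigma)/2$. Let $(\gamma,U)$ be a state of weight $w$, and let $H_U$ be the group on which $\chi_U$ is defined. The Levi subgroup $M:=\GL_{|\gamma|}(Q)\times H_U$ is the centralizer of an element whose eigenvalues are $1$ and one orbit of primitive $\ell$-th roots of unity. We define
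    \[c(\gamma,U):=[\bar F,R_M^H(\chi_\gamma\otimes\chi_U)].\]
    The choices of $M$ and $\chi_U$ are unique up to conjugation and $\sigma$, so this number does not depend on them. By \eqref{eqanchor}, it is the average of two elements of $\{0,1\}$. Let us check that $c$ is a solution.

    For (S3), we apply $[\bar F,\cdot\,]$ to the Lusztig induction of $\chi_\beta\otimes1\otimes\chi_U$ from $\GL_{|\beta|}(Q)\times T_j\times H_U$. By transitivity, we may first induce $T_j\times H_U$ to a group of the family of $H$. We may also first induce $\GL_{|\beta|}(Q)\times T_j$ to $\GL_{|\beta|+j}(Q)$. By Lemma \ref{leminduction}, these two computations give the two sides of \eqref{eqR}.

    The second part of (S1) is clear. For the first part, there is nothing to prove if $\sigma=1$. If $U$ is not symmetric, we can choose $\sigma$ acting only on $H_U$. It fixes $\chi_\gamma\otimes\chi_U$, so the two averaged numbers are equal. Suppose now that $U$ is symmetric and $\gamma\neq\emptyset$. The constituents of $R(1\otimes\chi_U)$, induced from the $d$-split Levi subgroup $T_1\times H_U$, lie in the $d$-Harish-Chandra series of $\kappa$ (\cite{FS86}, \cite[\S3]{BMM}). Their weight is that of $U$ plus one, hence is odd. So none of them is symmetric, and $R(1\otimes\chi_U)$ is $\sigma$-invariant. For $\beta$ a partition of $|\gamma|-1$, we deduce that
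    \[0=[F-F^\sigma,R(\chi_\beta\otimes1\otimes\chi_U)]=\sum_{\gamma'}\omega(\gamma'/\beta)\,[F-F^\sigma,R_M^H(\chi_{\gamma'}\otimes\chi_U)].\]
    The brackets on the right lie in $\{0,\pm1\}$, so they all vanish by Lemma \ref{lemval}~(1). This proves (S1), and shows that $\bar F$ may be replaced by $F$ in the definition of $c$ when $\gamma\neq\emptyset$.

    For (S2), assume that $\ell>N+1$ and $w\geq2$. There are then at least two orbits of primitive $\ell$-th roots of unity, so $\GL_{w-1}(Q)\times T_1\times H_\kappa$ is the centralizer of an $\ell$-element. By \eqref{eqanchor}, for $\beta$ a partition of $w-1$ the number $\varepsilon:=\sum_\gamma\omega(\gamma/\beta)c(\gamma,\kappa)$ lies in $\{0,1\}$. By \eqref{eqsum} we have $\sum_\gamma\omega(\gamma/\beta)(c(\gamma,\kappa)-\varepsilon)=0$, and Lemma \ref{lemval}~(1) gives $c(\gamma,\kappa)=\varepsilon$ for all $\gamma\supset\beta$. Any two partitions of $w$ are connected by moving one box at a time, so (S2) follows.

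    By Theorem \ref{thesystem}, $c$ is constant and equal to $0$ or $1$. Since $c(\emptyset,U)$ is the proportion of the characters labelled by $U$ which lie in $J$, we get the result.
\end{proof}

\subsection{Proof of the main theorems}

Let $G$ and $B$ be as in one of the two theorems of the introduction, and let $G^*$ be the dual group. By \cite{BM}, there is a semisimple $\ell'$-element $s\in G^*$ such that $\Irr(B)$ is contained in the union of the Lusztig series $\E(G,st)$, where $t$ runs over the $\ell$-elements of $H:=C_{G^*}(s)$. Either $G$ has connected centre or $s=1$.

Modulo a central torus, $H$ is a direct product of groups $\GL_m(b)$, with $b=\pm q^a$, and of at most two symplectic or special orthogonal groups over $\mathbb{F}_q$. We call these groups the factors of $H$. If $G=\GU_n(q)$, each factor is of the form $\GL_m((-q)^a)$. Thus in all cases each factor satisfies $\ell\neq3$ or $2\notin\Omega$. Every $\ell$-element of a factor lifts to an $\ell$-element of $H$. Since $\ell$ is odd, for any $\ell$-element $t\in H$ the group $C_H(t)$ is a Levi subgroup of $H$ containing $t$ in its connected centre.

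\bigskip

We need three results from Deligne--Lusztig theory.

\begin{itemize}
    \item[(B1)] Let $L$ be a Levi subgroup of $G$ whose dual $L^*$ contains $s$, and put $M:=L^*\cap H$. There is a Jordan decomposition $\mu\mapsto\chi^L_{s,\mu}$ from the unipotent characters of $M$ onto $\E(L,s)$, which multiplies degrees by $|L^*:M|_{p'}$. These bijections can be chosen so that they transform $R_M^H$ into $\pm R_L^G$ (\cite{FS89}, \cite[\S4.7]{GM}).

    \item[(B2)] Let $t$ be an $\ell$-element of the centre of $L^*$ with $C_{G^*}(st)\subseteq L^*$, and let $\hat t$ be the associated linear character of $L$. Then $\lambda\mapsto\pm R_L^G(\hat t\lambda)$ is a bijection from $\E(L,s)$ to $\E(G,st)$. Moreover, $R_L^G(\hat t\lambda)$ and $R_L^G(\lambda)$ agree on the $\ell$-regular elements (\cite{BM}, \cite[Chap.~3]{GM}).

    \item[(B3)] The unipotent characters $\psi$ of $H$ with $\chi^G_{s,\psi}\in\Irr(B)$ are contained in a product $\prod_i\E_i$ over the factors of $H$. Each $\E_i$ is either a single character, or the set of all the unipotent characters of the factor with a given core and a given positive weight (\cite{FS82}, \cite{FS89}, \cite{CE94}, \cite{CE99}).
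\end{itemize}

Let $J\subseteq\Irr(B)$ be such that $F_J$ vanishes on the $\ell$-singular elements, and put $J_H:=\{\psi,\ \chi^G_{s,\psi}\in J\}$. Let $t\in H$ be an $\ell$-element, $M:=C_H(t)$ and $L^*:=C_{G^*}(Z^\circ(M))$. Then $L^*\cap H=M=C_{G^*}(st)$, and $t$ is central in $L^*$. For $\mu$ a unipotent character of $M$ and $\lambda:=\chi^L_{s,\mu}$, (B1) and (B2) give
\begin{equation}
    \label{eqtransfer}
    [F_{J_H},R_M^H\mu]=[F_J,R_L^G\lambda]=[F_J,R_L^G(\hat t\lambda)].
\end{equation}
The last number is $1$ or $0$, according to whether the irreducible character $\pm R_L^G(\hat t\lambda)$ is in $J$ or not.

Take $t$ in a single factor of $H$, and fix the characters on the other factors. Then \eqref{eqtransfer} shows that the corresponding slice of $J_H$ satisfies \eqref{eqanchor}. By (B3) and Proposition \ref{profactor}, each such slice is empty or equal to $\E_i$. Hence $J_H$ is empty or equal to $\prod_i\E_i$.

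The set $\Irr(B)\setminus J$ satisfies the same hypothesis as $J$, so we may assume that $J_H=\emptyset$. Then \eqref{eqtransfer} shows that $J$ meets none of the series $\E(G,st)$, that is, $J=\emptyset$. This proves both theorems, assuming Theorem \ref{thesystem}. \qed

\section{Homogeneous solutions}
\label{sechom}

We now turn to Theorem \ref{thesystem}, and assume from now on that $\ell\neq3$ or $2\notin\Omega$. In this section, we treat the case where the right-hand side of \eqref{eqR} is zero.

\subsection{The longest hook}

The following lemma is the reason why it is enough to have primes for the odd hook lengths.

\begin{Lem}
    \label{lemlongest}
    Let $c$ be a non-zero function on the states of weight $w$ satisfying $(R_1)$. Let $k$ be the largest odd length of a hook in a state of its support. Then all the hooks in the states of the support have length at most $k+1$.
\end{Lem}

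\begin{proof}
    Suppose not. Then the largest hook length $h$ is even and $h\geq k+3$. Fix a runner on which it occurs. Among the states of the support with a hook $(x,y)$ of length $h$ on this runner, choose one with $x$ maximal. Since $h-1$ is odd and larger than $k$, the position $y+1$ is a bead. Move this bead to $y$, and consider the relation $(R_1)$ at the resulting state.

    That state has the hook $(x,y+1)$ of length $h-1$, so each non-zero term of the relation must destroy this hook. Filling the gap $y+1$ gives back the state we started with. Moving $x$ to $x+1$ creates the hook $(x+1,y+1)$, which is excluded by the choice of $x$. So the relation has exactly one non-zero term, a contradiction.
\end{proof}

\subsection{Components with at most two boxes}

\begin{Lem}
    \label{lemsmall}
    Let $r$ be adapted to $P$. In this lemma, runners, hooks and cores refer to $P$, and $N$ is the number of $P$-runners. Let $c$ be a function with values in $\{0,\frac12,1\}$ on the configurations with a given core and a given weight $m\geq1$. Assume that
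    \begin{enumerate}
        \item $c(U)=\frac12$ only if $U$ is symmetric,
        \item $\sum_{U'}\omega(U'/U)c(U')=0$ for $j\in\{1,2\}$ and all $U$ of weight $m-j$, the sum being over the additions of a $j$-hook,
        \item all the components in the support of $c$ have size at most $2$.
    \end{enumerate}
    Then $c=0$.
\end{Lem}

\begin{proof}
    Suppose that $c\neq0$. Call a configuration of the support \emph{extremal} if it has the largest possible number of components of size $2$.

    \medskip
    \emph{An extremal configuration has $0$ or $2$ components of size $1$.} Let $t\geq1$ be their number. Remove one of them, and consider the relation with $j=1$ at the resulting configuration $U$. By (3) and extremality, its non-zero terms are obtained by adding a box on an empty runner. They are all extremal. By Lemma \ref{lemcong}~(1), the sum of their values is divisible by $r$. This sum is positive and at most $N<r$, so it is not an integer. Thus some $U+i$ is symmetric, and $t$ is even.

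    The relation has another non-zero term $U+j$, with $j\neq i$. In it, the boxes on the runners $-i$ and $j$ have no opposite box. If $t\geq4$, then $U+j$ also contains a pair of opposite components of size $1$. Removing one of these leaves three boxes without an opposite. The result cannot be made symmetric by adding one box, which contradicts the previous paragraph applied to $U+j$.

    \medskip
    Hence some element of the support is obtained by adding two boxes on the empty runners of a configuration $U$ whose components have size $0$ or $2$. Let $I$ be the set of empty runners of $U$. For $i\neq j$ in $I$, put $c_{ij}:=c(U+i+j)$. Let $c_i^+$ and $c_i^-$ be the values of $c$ on $U$ with $(2)$, respectively $(1,1)$, added on $i$. Put
    \[c_{ii}:=\tfrac12(c_i^++c_i^-),\qquad\delta_i:=c_i^+-c_i^-,\qquad s_i:=\sum_{j\in I}c_{ij}.\]
    By (3), the runners outside of $I$ do not contribute to the relations at $U$ and at $U+i$. By Lemma \ref{lemcong}, the relation with $j=2$ at $U$ gives $\sum_i\delta_i\equiv0\pmod r$. The relation with $j=1$ at $U+i$ gives
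    \begin{equation}
        \label{eqrow}
        \sum_{j\in I}c_{ij}a_j\equiv\frac{\hbar}{4}\delta_i\pmod{r^2}.
    \end{equation}
    In particular $s_i\equiv0\pmod r$. Write $s_i=rx_i$. Summing \eqref{eqrow} over $i$, and using the symmetry of $(c_{ij})$, we get $\sum_js_ja_j\equiv0\pmod{r^2}$. Therefore
    \begin{equation}
        \label{eqx}
        \sum_{i\in I}x_i\equiv0\pmod r .
    \end{equation}

    Let $S$ be the non-empty set of the $i$ with $s_i>0$. We have $s_i\leq|S|\leq N<r$ and $4s_i\in\mathbb{Z}$, so $x_i\in\{\frac14,\frac12,\frac34\}$ for $i\in S$. If all these $x_i$ are $\frac12$, then \eqref{eqx} says that $r$ divides $|S|$, which is impossible.

    Otherwise some $c_{i_0}^\pm$ is $\frac12$. Then $U$ is not symmetric and $i_0$ is unique. The $c_{ij}$ with $i\neq j$ are integers, and $x_i=\frac12$ for $i\in S\setminus\{i_0\}$. Since $0<4\sum x_i\leq2N+1<2r$, the congruence \eqref{eqx} gives
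    \[2(|S|-1)+4x_{i_0}=r .\]
    If $S=\{i_0\}$, this forces $s_{i_0}=\frac94>|S|$, which is impossible. So there is some $j\in S\setminus\{i_0\}$, and $r/2=s_j\leq|S|$. It follows that $|S|=(r+1)/2$ and $x_{i_0}=\frac14$. Now $s_j=|S|-\frac12$ implies $c_{ji_0}=1$, for every $j\in S\setminus\{i_0\}$. Hence $r/4=s_{i_0}\geq(r-1)/2$, which is false.
\end{proof}

\subsection{Vanishing of homogeneous solutions}

\begin{Pro}
    \label{prohom}
    Let $c$ be a function with values in $\{0,\frac12,1\}$ on the configurations with core $\kappa$ and weight $m\geq1$, equal to $\frac12$ only on symmetric ones. Assume that $\sum_{U'}\omega(U'/U)c(U')=0$ for all $j\geq1$ and all $U$ of weight $m-j$. Then $c=0$.
\end{Pro}

\begin{proof}
    In type A, this follows from the relations with $j=1$ and Lemma \ref{lemval}~(1).

    In type BCD, suppose that $c\neq0$, and let $k$ be the largest odd hook length in its support. We can apply Lemma \ref{lemlongest} to $c$, extended by zero to the states with $\gamma\neq\emptyset$. So all the hooks in the support have length at most $k+1$.

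    Put $P:=Q^k$, which has an adapted prime by Lemma \ref{lemzsig}. With respect to $P$, all the hooks in the support have length at most $2$, so all the components have size at most $2$. Some element of the support has positive $P$-weight. Restrict $c$ to the configurations having the same $P$-core and $P$-weight as this element. The relations with $j=k$ and $j=2k$ are those of Lemma \ref{lemsmall}, which gives a contradiction.
\end{proof}

\begin{Cor}
    \label{cortop}
    Let $c$ be a solution and let $(\gamma,U)$ be in its support. Then $\gamma$ is contained in a partition $\gamma'$ of $w$ such that $(\gamma',\kappa)$ is in the support.
\end{Cor}

\begin{proof}
    Choose $\gamma'\supseteq\gamma$ of maximal size such that $c(\gamma',\cdot\,)\neq0$. The right-hand sides of the relations \eqref{eqR} with $\beta=\gamma'$ vanish. By Proposition \ref{prohom}, we must have $|\gamma'|=w$.
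\end{proof}

\section{The general case}
\label{secgen}

In this section, we finish the proof of Theorem \ref{thesystem}. Let $c$ be a solution. By \eqref{eqsum}, $1-c$ is also a solution. By (S1), we may therefore assume that
\begin{equation}
    \label{eqnorm}
    c((w),\kappa)=0 .
\end{equation}
We have to prove that the support $\Sigma$ of $c$ is empty. If $\ell>N+1$, this follows from (S2) and Corollary \ref{cortop}.

\bigskip

So we assume that $\ell=N+1$ and that $\Sigma\neq\emptyset$. Note that $\ell=3$ and $\Omega=\langle-2\rangle$ would give $N=1$, so none of the exceptions of Lemma \ref{lemzsig} can occur. Let $k$ be the largest odd hook length in $\Sigma$. By Lemma \ref{lemlongest}, all the hooks in $\Sigma$ have length at most $k+1$. We reach a contradiction separately for $k\geq3$ and for $k=1$.

\subsection{The case \texorpdfstring{$k\geq3$}{k>=3}}

Let $r$ be a prime adapted to $Q^k$. Let $m$ be the largest value of $|\gamma|$ for a state $(\gamma,U)\in\Sigma$ having a $k$-hook in some component.

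\begin{Lem}
    \label{lemmigrate}
    If $(\gamma,U)\in\Sigma$ and $U$ has a $k$-hook, then $|\gamma|\leq m-k$.
\end{Lem}

\begin{proof}
    Suppose that $|\gamma|>m-k$. A partition obtained by adding a $k$-hook to $\gamma$ has a $k$-hook and size larger than $m$. One obtained by adding a $2k$-hook has a hook longer than $k+1$. So the right-hand sides of $(R_k)$ and $(R_{2k})$ vanish for $\beta=\gamma$. Restrict $c(\gamma,\cdot\,)$ to the configurations with the same $Q^k$-core and $Q^k$-weight as $U$. This function is non-zero and satisfies the hypotheses of Lemma \ref{lemsmall} for $P=Q^k$, a contradiction.
\end{proof}

Fix a configuration $U$ of weight $w-m$ for which the set
\[\Sigma_U:=\{\gamma,\ (\gamma,U)\in\Sigma\text{ and }n_k(\gamma)>0\}\]
is non-empty. Such a $U$ exists by Lemma \ref{lemmigrate}, and it has no $k$-hook. The elements of $\Sigma_U$ are partitions of $m$ whose principal hook has length $k$ or $k+1$.

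\begin{Lem}
    \label{lempole}
    Let $\gamma\in\Sigma_U$. Let $\beta$ be obtained by removing an $s$-hook from $\gamma$, with $s<k$ and $n_k(\beta)<n_k(\gamma)$. Then there is $\gamma'\in\Sigma_U$, different from $\gamma$, which is obtained by adding an $s$-hook to $\beta$ and satisfies $n_k(\gamma')\geq n_k(\gamma)$.
\end{Lem}

\begin{proof}
    Consider $(R_s)$ at $(\beta,U)$. Since $|\beta|>m-k$, Lemma \ref{lemmigrate} shows that the configurations $U'$ occurring in the non-zero terms of the left-hand side have no $k$-hook. By Lemma \ref{lemval}~(2), that side is $r$-integral. By the same lemma, the term of $\gamma$ on the right has negative valuation. So another term on the right has a valuation at most as large.
\end{proof}

\begin{Lem}
    \label{lemmirror}
    If $\gamma\in\Sigma_U$ has a principal hook of length $k+1$, then $\gamma$ is $(k+1)$ or $(1^{k+1})$.
\end{Lem}

\begin{proof}
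    Let $(x,y)$ be the principal hook. The only possible $k$-hooks are $(x-1,y)$ and $(x,y+1)$. Call the positions $y+2,\dots,x-2$ \emph{inner}, and write $z^*:=x+y-z$. The centre $z_0:=(x+y)/2$ is an inner position. We only remove hooks between the positions $y+1$ and $x-1$. In Lemma \ref{lempole}, the partition $\gamma'$ then contains the hook $(x,y)$ of $\beta$, and this is its principal hook since no hook is longer than $k+1$.

    Suppose first that $\gamma$ has two $k$-hooks, so that $x-1$ is a bead and $y+1$ is a gap. If $z_0$ is a gap, move $x-1$ to $z_0$. Otherwise move $z_0$ to $y+1$. In both cases $\gamma$ is the only possible $\gamma'$ with two $k$-hooks, which contradicts Lemma \ref{lempole}.

    So $x-1$ and $y+1$ are both beads, or both gaps. We say that $\gamma$ is of the first, respectively second, kind.

    Let $\gamma$ be of the first kind and let $z$ be an inner gap. Move $x-1$ to $z$, which gives a partition $\beta$ without $k$-hook. The partition $\gamma'$ of Lemma \ref{lempole} can only be obtained by moving $y+1$ to $z^*$, so $z^*$ is a gap of $\beta$. In particular $z\neq z_0$. Thus $z_0$ is a bead in every partition of the first kind. Moreover $\gamma'$ is of the second kind and still has a bead at $z_0$.

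    Similarly, let $\gamma$ be of the second kind and let $z$ be an inner bead. Move $z$ to $y+1$. Then $\gamma'$ can only be obtained by moving $z^*$ to $x-1$. Thus $z_0$ is a gap in every partition of the second kind, and $\gamma'$ is of the first kind with a gap at $z_0$.

    Comparing the last two paragraphs, a partition of the first kind has no inner gap, and one of the second kind has no inner bead. They are $(1^{k+1})$ and $(k+1)$.
\end{proof}

\begin{Lem}
    The set $\Sigma_U$ contains the partition $(m)$.
\end{Lem}

\begin{proof}
    Choose $\gamma\in\Sigma_U$ with the longest first row, and suppose that it has at least two rows. If $\gamma=(1^{k+1})$, put $\beta:=(1^{k-1})$. Otherwise the principal hook of $\gamma$ has length $k$ by Lemma \ref{lemmirror}, and we let $\beta$ be $\gamma$ without its last row. In both cases we have removed a hook of length less than $k$, and $\beta$ has no $k$-hook.

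    Let $\gamma'$ be given by Lemma \ref{lempole}. Its first row is that of $\gamma$, by maximality. Since $\gamma'\neq\gamma$, neither of them is a column. By Lemma \ref{lemmirror}, both have a principal hook of length $k$, so they have the same number of rows, which is one more than for $\beta$. But there is at most one way of adding to $\beta$ a hook of given length which creates exactly one new row. Hence $\gamma'=\gamma$, a contradiction.
\end{proof}

In particular $m$ is $k$ or $k+1$. By Corollary \ref{cortop} and \eqref{eqnorm}, $(m)$ is strictly contained in a partition $\gamma$ of $w$ with $(\gamma,\kappa)\in\Sigma$. This $\gamma$ has no hook longer than $k+1$, and it has no $k$-hook by definition of $m$. The only possibility is
\[m=k,\qquad w=k+1,\qquad\gamma=(k,1).\]

Let $U'$ be any configuration of weight $1$, and consider $(R_1)$ at $((k-1),U')$. By Lemma \ref{lemval}~(2), its left-hand side is $r$-integral, whereas the two coefficients on the right have negative valuation. As $c$ takes only the values $0$ and $1$ on these states, we get $c((k),U')=c((k-1,1),U')$.

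Hence the relations $(R_1)$ at $((k),\kappa)$ and at $((k-1,1),\kappa)$ have the same left-hand side. The right-hand side of the first one is $\omega((k,1)/(k))$, which has positive $p$-adic valuation by Lemma \ref{lemval}~(1). The right-hand side of the second one contains the term $\omega((k,1)/(k-1,1))$, so it has $p$-adic valuation $0$ by the same lemma. This contradiction ends the case $k\geq3$.

\subsection{The case \texorpdfstring{$k=1$}{k=1}}

Now all the components in $\Sigma$ have size at most $2$. By Corollary \ref{cortop} and \eqref{eqnorm}, we have
\[w=2,\qquad c((2),\kappa)=0,\qquad c((1,1),\kappa)=1 .\]

We use Lemma \ref{lemcong} with $P=Q$, $r=\ell$ and $U=\kappa$. Number the runners of $\kappa$ from $1$ to $N$. Define $c_{ij}$, $c_i^\pm$, $\delta_i$ and $s_i$ as in the proof of Lemma \ref{lemsmall}, but for $0\leq i,j\leq N$, the index $0$ referring to the component $\gamma$. Thus $\delta_0=-1$. Put $a_0:=-1$. Since $N=\ell-1$, we have $a_i\equiv-1\pmod\ell$ for all $i\geq0$.

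The relation $(R_2)$ at $(\emptyset,\kappa)$ reads
\begin{equation}
    \label{eqtwist}
    \sum_{i=1}^Na_i\,(c_i^+b_i^+-c_i^-b_i^-)=-\frac{Q}{1+Q}.
\end{equation}
Modulo $\ell$, it gives
\begin{equation}
    \label{eqdelta}
    \sum_{i=1}^N\delta_i\equiv-1\pmod\ell .
\end{equation}
The relations $(R_1)$ give, modulo $\ell^2$,
\[\sum_{j=0}^Nc_{ij}a_j\equiv\frac\hbar4\delta_i\quad(1\leq i\leq N),\qquad\sum_{j=0}^Nc_{0j}a_j\equiv-\frac\hbar4\delta_0 .\]
As before, we can write $s_i=\ell x_i$. Summing these congruences and using \eqref{eqdelta}, we get $\sum_{i=0}^Nx_i\equiv0\pmod\ell$.

By (S1), the $c_i^\pm$ and the $c_{0j}$ with $j\neq0$ are integers. Hence $x_i\in\{0,\frac12,1\}$ for all $i$, and $x_0=\frac12$. The symmetric matrix $(c_{ij})$ cannot have both a row of zeros and a row of ones, so the $x_i$ do not take both values $0$ and $1$. There are $\ell$ of them, and their sum is divisible by $\ell$. It follows that $x_i=\frac12$ for all $i$.

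We claim that $\sum_{i=1}^N\delta_i$ is even. If $\kappa$ is symmetric, then $\delta_i=\delta_{-i}$ by (S1). If not, all the $c_{ij}$ with $i\neq j$ are integers. Since $s_i=\ell/2$, this forces $\delta_i=\pm1$ for all $i$, and $N$ is even. This proves the claim.

The only even integer in $[-N,N]$ which is congruent to $-1$ modulo $\ell$ is $N$. So by \eqref{eqdelta}, $c_i^+=1$ and $c_i^-=0$ for $1\leq i\leq N$. By Lemma \ref{lemcong}~(3) and the congruence $N\equiv-1\pmod\ell$, we have $(1+Q)b_i^+\equiv Qa_i\pmod{\ell^2}$. Then \eqref{eqtwist} becomes
\[\sum_{i=1}^Na_i^2\equiv-1\pmod{\ell^2}.\]
On the other hand, $\sum_{i=1}^Na_i=1$ by \eqref{eqsum}, and $a_i\equiv1/N\pmod\ell$. Therefore
\[\sum_{i=1}^Na_i^2=\frac1N+\sum_{i=1}^N\Big(a_i-\frac1N\Big)^2\equiv\frac1N\pmod{\ell^2}.\]
So $\ell^2$ divides $N+1=\ell$, which is absurd. This completes the proof of Theorem \ref{thesystem}. \qed

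\end{document}
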